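\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{step}[1]{\begin{trivlist}\item[]{\bf (#1)}\ \ \sl\ignorespaces}{\end{trivlist}}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\hB}{\widehat{\mathcal{B}}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\cl}{\mathrm{cl}}

\title{\bf A Short Proof of White's Conjecture for Frame Matroids of Group-Labelled Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A theorem of McGuinness, extending one of Blasiak, states that White's conjecture on symmetric exchanges holds for linear frame matroids. We give a much shorter proof. It applies to the frame matroid of every group-labelled graph, and these matroids include all the linear ones.
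\end{abstract}

\section{Introduction}

Our matroid terminology is that of \cite{Oxl}. Graphs are finite and may have loops and parallel edges. An edge which is not a loop is a {\it link}. We write $r$ for rank, $\cl$ for closure, $C(e,B)$ for the fundamental circuit of $e$ with respect to a base $B$, and $X-e+f$ for $(X\setminus\{e\})\cup\{f\}$.

Given bases $B_1,B_2$ and $e\in B_1$, one can always find $f\in B_2$ such that $B_1-e+f$ and $B_2-f+e$ are both bases \cite{Bru}. Passing to these two bases is a {\bf symmetric exchange}. Two sequences of bases $\B=(B_1,\dots,B_k)$ and $\B'=(B_1',\dots,B_k')$ are {\bf compatible} if each element occurs equally often in the two. They are {\bf equivalent}, written $\B\sim\B'$, if a series of symmetric exchanges leads from one to the other.

\begin{conjecture}[White \cite{Whi}]\label{con-white}
Compatible sequences of bases of a matroid are equivalent.
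\end{conjecture}

The conjecture has an algebraic consequence. Over a field $\mathbb K$, the {\bf toric ideal} of a matroid is the kernel of the map $\mathbb K[y_B : B \mbox{ a base}]\to\mathbb K[x_e : e\mbox{ an element}]$ given by $y_B\mapsto\prod_{e\in B}x_e$. It is spanned by the binomials $y_{B_1}\cdots y_{B_k}-y_{B_1'}\cdots y_{B_k'}$ of compatible sequences \cite{Stu}. So whenever the conjecture holds, the quadrics of single symmetric exchanges generate this ideal.

For graphic matroids, Conjecture \ref{con-white} was proved by Farber, Richter and Shank \cite{FRS} when $k=2$, and by Blasiak \cite{Bla} in general. Generation by exchange quadrics is also known in rank three \cite{Kas} and for strongly base orderable matroids \cite{LM}. Regular matroids were treated by B\'erczi, M\'atrav\"olgyi and Schwarcz \cite{BMS} for $k=2$, and in a recent preprint of Ercan \cite{Erc} for all $k$. Larson \cite{Lar} has shown that the conjecture fails for a binary matroid of rank nine. Our subject is the theorem of McGuinness \cite{McG} that it holds for linear frame matroids.

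\subsection{Biased Graphs and Group Labels}

A {\bf biased graph} \cite{Zas1} is a graph $G$ with a set $\C$ of cycles, called {\bf balanced}, such that no theta subgraph contains exactly two of them. It is {\bf linear} if every cycle that is a symmetric difference of balanced cycles is balanced.

A {\bf group-labelled graph} is a graph whose edges are oriented and labelled by elements of a group, which need not be abelian. The label of a walk is the product of the labels along it, inverted on edges traversed backwards. Declaring the cycles with trivial label to be balanced gives a biased graph.

\begin{lemma}\label{lem-linear}
Every linear biased graph arises from a group-labelled graph.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of subsets of $E(G)$ under symmetric difference, modulo the subgroup generated by $\C$. Label $e$ by the class of $\{e\}$. A cycle has trivial label exactly when it is a symmetric difference of members of $\C$, that is, when it lies in $\C$.
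\end{proof}

The converse is false. Double each side of a cyclically oriented triangle, and label the three pairs by the integers $\{0,1\}$, $\{0,1\}$, $\{-1,0\}$. The triangles $(1,0,-1)$, $(0,1,-1)$ and $(0,0,0)$ are balanced, but their symmetric difference $(1,1,0)$ is not.

\subsection{Frame Matroids}

In the {\bf frame matroid} of a biased graph \cite{Zas2}, a set of edges is independent if each of its components is a tree or has exactly one cycle, that cycle being unbalanced. The circuits are the balanced cycles, the theta subgraphs without a balanced cycle, the pairs of unbalanced cycles with exactly one common vertex, and the pairs of disjoint unbalanced cycles together with a path joining them.

\subsection{The Main Theorem}

\begin{theorem}\label{the-main}
In the frame matroid of a group-labelled graph, any two compatible sequences of bases are equivalent.
\end{theorem}

With Lemma \ref{lem-linear}, this gives the main theorem of \cite{McG} and its algebraic form.

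\begin{corollary}
In a linear frame matroid, any two compatible sequences of bases are equivalent. The toric ideal of such a matroid is generated by the quadrics of symmetric exchanges.
\end{corollary}

\subsection{Overview of the Proof of Theorem \ref{the-main}}

The outline is Blasiak's. We choose a vertex $v$ meeting at most $2k$ edges, match these edges in pairs, and replace each pair $e,f$ by one new edge $e*f$ that bypasses $v$. Induction applies to the smaller graph. Two tasks remain: to pull exchanges back to the original graph (Sections \ref{sec-pullback}--\ref{sec-two}), and to pass from one matching to another (Sections \ref{sec-switch} and \ref{sec-reduced}).

From \cite{McG} we take the language of pull-backs, the obstruction described in Lemma \ref{lem-split}, the device of comparing two matchings through two overlapping pairs, and the plan of Section \ref{sec-reduced}. Lemma \ref{lem-KR} is due to Komarath and Rahul \cite{KR}. Everything we use from these two papers is proved here.

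There are two main savings. First, \cite{McG} runs a second induction, on ``extended base sequences'', alongside the main one. The counting argument of Section \ref{sec-three} replaces it. Second, Section \ref{sec-switch} replaces the theory of amenability, switchability and perturbations by a single invariant. Serial exchanges are not needed.

One step needs more care than it has received. Suppose that all labels near $v$ are trivial and that the edges at $v$ are $a_0,a_1,b_0,b_1$. Let $g$ join the other ends of $a_0,a_1$, and let $h$ join those of $b_0,b_1$. In a base containing $g$, $a_0*b_0$ and $a_1*b_1$, we may replace $g$ by $h$. Every pull-back contains $b_0$ and $b_1$ before this step, and $a_0$ and $a_1$ after it. Thus one exchange in the smaller graph can require trading two edges for two in the original graph. The arXiv version of \cite{McG} claims a single exchange at this point (proof of Observation 1, Section 9.2). We settle this case in Section \ref{sec-two} by two extremal choices.

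\section{Closure and Sparse Sets}\label{sec-closure}

Consider the frame matroid of a group-labelled graph with $n$ vertices. An independent set $I$ with $n-t$ edges, viewed as a spanning subgraph, has exactly $t$ components without a cycle. We call them the {\bf trees of} $I$. The following facts are immediate from the definitions and will be used freely.

\begin{itemize}
\item A circuit is connected and has no vertex of degree one.
\item An edge other than a balanced loop lies in $\cl(I)$ if and only if it has no end in a tree of $I$, or it is a link which has both ends in one tree and the same label as the tree path between them.
\item Hence a walk in $\cl(I)$ that meets a tree of $I$ stays on the vertices of that tree, and has the same label as the tree path between its ends.
\end{itemize}

We also use the matroid union theorem of Edmonds and Nash-Williams \cite[Section 11.3]{Oxl}. If $N_1,N_2$ are matroids on the same set, with rank functions $r_1,r_2$, then the unions of an independent set of $N_1$ and one of $N_2$ are the independent sets of a matroid $N_1\vee N_2$. The rank of $X$ in this matroid is
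\begin{equation}\label{eq-union}
\min_{Y\subseteq X}\big(|X\setminus Y|+r_1(Y)+r_2(Y)\big).
\end{equation}

Call a set of edges {\bf sparse} if it is a union of two independent sets. A sparse set $Y$ is {\bf tight} if $|Y|=2r(Y)$. When a sparse set is partitioned into two independent sets, each part meets any tight subset $Y$ in a basis of $Y$. That basis may be replaced by any other basis of $\cl(Y)$. It also follows that the union of two tight subsets of a sparse set is tight.

A minimal non-sparse set $C$ is {\bf critical}. It is connected. By (\ref{eq-union}) it has $2r(C)+1$ edges, and for each $e\in C$ the set $C-e$ is tight and spans $C$.

\begin{lemma}[Komarath, Rahul {\cite[Lemma 6]{KR}}]\label{lem-KR}
Let $C$ be a critical set in which every cycle is balanced, and let $e,f\in C$ be distinct. Then $C-e-f$ has a partition $X_1,X_2$ such that $X_1+e$, $X_1+f$ and $X_2$ are spanning trees of $C$.
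\end{lemma}

\begin{proof}
We work in the graphic matroid and use induction on $|V(C)|$. No vertex has degree at most two, since its edges could be added to different forests. As $|C|=2|V(C)|-1$, some vertex $w$ meets exactly three edges $c_1,c_2,c_3$. By counting, $C'=C-w$ is the disjoint union of two spanning trees $T_1,T_2$. If $\{e,f\}=\{c_1,c_2\}$, say, take $X_1=T_1$ and $X_2=T_2+c_3$. So assume that at most one of $e,f$ meets $w$.

For $\{i,j,l\}=\{1,2,3\}$, let $p_i$ be a new edge joining the other ends of $c_j$ and $c_l$. Let $Z_i+p_i$ be a critical subset of $C'+p_i$. For $i\ne j$ the set $Z_i\cup Z_j$ is tight and spans $p_i$ and $p_j$. Adding $c_1,c_2,c_3$ to it raises its rank by only one, which gives a non-sparse set. Hence $Z_i\cup Z_j=C'$. So each edge of $C$ lies in at least two of the three sets $Z_i+c_j+c_l$, and one of these sets contains both $e$ and $f$.

Apply induction to the corresponding set $Z_i+p_i$, with $p_i$ standing in for $e$ or $f$ if that edge meets $w$. Extend the resulting partition to $C'+p_i$ by adding $T_1\setminus Z_i$ and $T_2\setminus Z_i$. If $p_i$ lies in one of the two parts, replace it by $c_j,c_l$ and add $c_i$ to the other part. If $p_i$ stands in for $c_j$, add $c_l$ to $X_1$ and $c_i$ to $X_2$.
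\end{proof}

\section{The Matroid $\hM$}\label{sec-Mhat}

We prove Theorem \ref{the-main} by induction on $n+k$, where $n$ is the number of vertices and $k$ is the length of the sequences. The cases $n=1$ and $k=1$ are trivial, so let $n,k\ge2$.

Adding an unbalanced loop to a component with no unbalanced cycle only creates a coloop. So we may assume that the frame matroid $M$ has rank $n$. After replacing repeated edges by equally labelled parallel copies, we may assume that the two given sequences partition the same set $E$ of $kn$ edges. From now on, a {\bf sequence in} $M$ is an ordered partition of $E$ into $k$ bases. By induction on $k$,
\begin{equation}\label{eq-share}
\mbox{two sequences in $M$ with the same base in some position are equivalent.}
\end{equation}

Choose a vertex $v$ meeting as few edges of $E$ as possible, and let $D$ be the set of these edges. Then $|D|\le 2k$, and if $|D|=2k$ then $E$ contains no loops. Every base in a sequence meets $D$. A base is {\bf anchored} if it contains only one edge of $D$. That edge can be replaced by any other edge of $D$. For a link $e\in D$, let $v(e)$ be its other end.

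For each pair $e,f\in D$ we add a {\bf new} edge $e*f=f*e$, not incident with $v$. If $\{e,f\}$ is dependent, $e*f$ is a balanced loop. If $e,f$ are links with $v(e)\neq v(f)$, it is a link with the ends and the label of the path $v(e),v,v(f)$. Otherwise $e$ and $f$ cover just one vertex besides $v$, and $e*f$ is an unbalanced loop there. In the last two cases $\{e,f,e*f\}$ is a circuit. The edges of $E\setminus D$ are {\bf old}.

We keep the name $M$ for the frame matroid of the enlarged graph, and let $\hM$ be the frame matroid obtained by deleting $v$. Trees of independent sets of $\hM$ are taken in this smaller graph. For $X\subseteq E(\hM)$ and $e\in D'\subseteq D$, put $X'=X\cup\{e*f : f\in D'-e\}$. Then $X\cup D'$ and $X'+e$ have the same closure, and $e$ is not spanned by $E(\hM)$. Therefore
\begin{equation}\label{eq-star}
r(X\cup D')=r(X')+1\qquad\mbox{and}\qquad \cl(X\cup D')\cap E(\hM)=\cl(X')\cap E(\hM).
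\end{equation}
In particular $\hM$ has rank $n-1$, and $e*f\in\cl(\{d*e,d*f\})$. So the relation $e*f\in\cl(X)$ defines a partition $\pi(X)$ of $D$. If $I$ is independent in $\hM$ and $|I|=n-2$, then three statements are equivalent: $I+e+f$ is a base of $M$; $I+e*f$ is a base of $\hM$; and $\pi(I)$ separates $e$ from $f$.

\subsection{Four Edges at $v$}

Let $1,2,3,4$ denote four edges of $D$. We write $ij|lm$ both for a matching of these edges and for the corresponding partition. A set, or a list of sets, {\bf admits} $ij|lm$ if the two edges $i*j$ and $l*m$ can be added so that every set becomes a base of $\hM$. Whenever four edges have been fixed in this way, $\pi$ is restricted to them.

\begin{lemma}\label{lem-split}
Let $I_1,I_2\subseteq E(\hM)$ have $n-2$ edges each, and suppose that $(I_1,I_2)$ admits $12|34$ and no other matching. Then $\{\pi(I_1),\pi(I_2)\}=\{13|24,\ 14|23\}$. Moreover, there is an edge $y\in I_1\setminus\cl(I_2)$ such that $(I_1-y)\cup\{1,2,3,4\}$ spans $M$.
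\end{lemma}

\begin{proof}
We may assume that $\pi(I_1)$ separates $1,2$ and that $\pi(I_2)$ separates $3,4$. For each of the pairs $13,14,23,24$, either $\pi(I_1)$ joins it or $\pi(I_2)$ joins its complement. Each partition joins at most two of these four pairs, so each joins exactly two. If $\pi(I_1)$ joined $13$ and $14$, then $\pi(I_2)$ would join the complements of $23$ and $24$, and hence join $3$ to $4$. Likewise $\pi(I_1)$ does not join both $23$ and $24$. The first assertion follows.

Now some $q=i*j$ lies in $\cl(I_1)\setminus\cl(I_2)$. The circuit in $I_1+q$ has a second edge $y$ outside $\cl(I_2)$. Since $I_1-y+q$ spans $I_1$, this edge is as required.
\end{proof}

\begin{lemma}\label{lem-fused}
Let $I\subseteq E(\hM)$ be independent with $n-3$ edges, and suppose that $I\cup\{1,2,3,4\}$ spans $M$.
\begin{itemize}
\item[i)] If some three of the four edges fail to form a base with $I$, then $I$ admits at least two matchings.
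\item[ii)] Otherwise $I$ admits a matching $ij|lm$ such that one tree of $I$ contains $v(i),v(j)$ and the other contains $v(l),v(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Suppose that $I\cup\{2,3,4\}$ is not a base. It then spans a hyperplane that avoids $1$, and hence avoids $1*2$, $1*3$ and $1*4$. Also $\pi(I)$ separates at least two of the pairs $23,24,34$. Each such pair belongs to a matching admitted by $I$.

ii) The circuit in $I\cup\{1,2,3,4\}$ contains all four edges. So it consists of two unbalanced cycles meeting at $v$, say one through $1,2$ and one through $3,4$. The first is the only cycle in its component of the base $I\cup\{1,2,3\}$. Deleting $v$ from that component leaves two trees. One contains $v(1),v(2)$, and the other contains $v(3)$ and hence $v(4)$. The edges $1*2$ and $3*4$ each close an unbalanced cycle in one of these trees.
\end{proof}

\section{The Pull-Back Operation}\label{sec-pullback}

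The {\bf trace} of a sequence of bases of $M$ or of $\hM$ is the sequence $(I_1,\dots,I_k)$ obtained by keeping only the old edges.

\begin{lemma}\label{lem-anchored}
Two sequences $\B,\B'$ in $M$ which have the same trace and contain an anchored base are equivalent.
\end{lemma}

\begin{proof}
Let $B_1\cap D=\{e\}$. If $e\in B_1'$, apply (\ref{eq-share}). Otherwise $e\in B_j'$ for some $j\ne1$, and $C(e,B_j)$ contains an edge $f\notin B_j'$. Since the traces agree, $f\in D$. So $e$ and $f$ can be exchanged. This decreases $\sum_{i\ge2}|B_i\setminus B_i'|$, and we repeat.
\end{proof}

Let $\hB=(\widehat B_1,\dots,\widehat B_k)$ be a sequence of bases of $\hM$ in which every old edge occurs once and all other edges are new. There are then $|D|-k$ new edges. Let $D_i$ be the union of the pairs $\{e,f\}$ with $e*f\in\widehat B_i$. We call $\hB$ {\bf non-incidental} if the sets $D_i$ are pairwise disjoint.

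A {\bf pull-back} of such a sequence is formed as follows. If $D_i\neq\emptyset$, then $I_i\cup D_i$ spans $M$, and we extend $I_i$ to a base $B_i$ within it. If $D_i=\emptyset$, we add to $I_i$ one of the edges of $D$ that are left over. Each $B_i$ has one more edge of $D$ than $\widehat B_i$ has new edges, so this uses up $D$ exactly and gives a sequence in $M$.

If no $D_i$ is empty, then each $\widehat B_i$ has exactly one new edge and the pull-back is unique. Otherwise all pull-backs are equivalent by Lemma \ref{lem-anchored}. We write $\hB\approx\hB'$ if the pull-backs of $\hB$ are equivalent to those of $\hB'$.

\begin{theorem}\label{the-pull}
Let $\hB$ and $\hB'$ be non-incidental sequences that agree outside two positions. Suppose that they differ by a symmetric exchange, or that their traces differ in the position of at most one edge. Then $\hB\approx\hB'$.
\end{theorem}

This is proved in the next two sections. For a set $\mu$ of $|D|-k$ disjoint pairs in $D$, a {\bf $\mu$-sequence} is an ordered partition of $(E\setminus D)\cup\{e*f : ef\in\mu\}$ into $k$ bases of $\hM$. It is non-incidental. By induction on $n$, any two $\mu$-sequences are joined by symmetric exchanges. Theorem \ref{the-pull} therefore gives the following.

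\begin{corollary}\label{cor-same}
Any two $\mu$-sequences $\hB,\hB'$ satisfy $\hB\approx\hB'$.
\end{corollary}

\section{The Proof of Theorem \ref{the-pull}: The Case $k\ge3$}\label{sec-three}

Let the two positions be $1$ and $2$. If some $\widehat B_i$ with $i\ge3$ has a new edge, we can choose pull-backs with the same $i$th base and apply (\ref{eq-share}). Otherwise the next lemma applies.

\begin{lemma}
Let $k\ge3$, and let $I_3,\dots,I_k$ be bases of $\hM$. All sequences in $M$ whose trace ends in $I_3,\dots,I_k$ are equivalent.
\end{lemma}

\begin{proof}
Let $\B$ be such a sequence, with trace $(I_1,\dots,I_k)$. Call $e\in D$ {\it spare} if some sequence with this trace has $e$ in its third base. By Lemma \ref{lem-anchored} and (\ref{eq-share}), two of our sequences are equivalent if they have a common spare edge.

For $i=1,2$ let $N_i=(M/I_i)|D$, a loopless matroid with rank function $r_i$. The union $N_1\vee N_2$ has rank $|D|-(k-2)$, and the set $S$ of spare edges is the set of its non-coloops. The restriction of the union to $S$ has no coloops, so the minimum in (\ref{eq-union}) for $X=S$ is attained at $Y=S$. Thus
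$$|S|=k-2+r_1(S)+r_2(S)\ge k,$$
and equality holds only if $S$ lies in one block of $\pi(I_1)$ and in one block of $\pi(I_2)$.

Suppose that $\B$ and $\B'$ have disjoint sets of spare edges. Since $|D|\le2k$, these sets are $S=\{a_1,\dots,a_k\}$ and $S'=\{b_1,\dots,b_k\}$, they partition $D$, and equality holds for both. Each of $B_1,B_2$ contains exactly one $a_j$, and together they contain all the $b_j$. As $k\ge3$, we may assume that $b_1,b_2\in B_1$. Similarly we may assume that $a_1,a_2$ lie together in $B_1'$ or in $B_2'$. Put
$$\alpha=a_1*a_2,\qquad \beta=b_1*b_2,\qquad p=a_1*b_1,\qquad X=I_1\cup I_2\cup\{a_j*b_j : j\ge3\}.$$
The $a_j$ are parallel in $N_1$ and in $N_2$. So (\ref{eq-star}) turns $B_1,B_2$ into a partition of $X+p+\beta$ into bases $\widehat B_1,\widehat B_2$ of $\hM$, with $p,\beta\in\widehat B_1$. In the same way $\B'$ shows that $X+\alpha$ is sparse.

It is enough to find a non-incidental sequence with a trace $(J_1,J_2,I_3,\dots,I_k)$ such that neither $\alpha$ nor $\beta$ lies in $\cl(J_1)\cap\cl(J_2)$. Indeed, its pull-back has at least $k$ spare edges. By the condition for equality, they form neither $S$ nor $S'$, so they meet both.

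If $X+\alpha+\beta$ is sparse, a partition of it into two bases gives such a sequence. Otherwise it contains a critical set $C$, and $\alpha,\beta\in C$. The set $C-\alpha$ is tight, so $\widehat B_1\cap C$ spans $C$, and hence $p\notin\cl(C)$. But $C$ is connected and contains the ends of $p$. Therefore $C$ has no unbalanced cycle. Take $X_1,X_2$ from Lemma \ref{lem-KR}, applied to $\alpha$ and $\beta$. Replace $\widehat B_1\cap C$ by $X_1+\beta$, and $\widehat B_2\cap C$ by $X_2$. The new first base contains $p$ and $\beta$, and it remains a base when $\beta$ is replaced by $\alpha$. This gives the required sequence.
\end{proof}

\section{The Proof of Theorem \ref{the-pull}: The Case $k=2$}\label{sec-two}

In this section $k=2$, so $|D|\le4$.

\begin{lemma}\label{lem-move}
Two sequences $\B,\B'$ in $M$ whose traces differ in the position of at most one edge are equivalent.
\end{lemma}

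\begin{proof}
Suppose first that the traces are $(I_1,I_2)$ and $(I_1-y,I_2+y)$. Then $B_1$ or $B_2'$ is anchored, and by symmetry we may assume that $B_2'$ is. Extend $B_1-y$ to a base by an edge $d\in B_1'$. Then $d\in B_2\cap D$, and exchanging $y$ with $d$ gives a sequence with the trace of $\B'$. Now apply Lemma \ref{lem-anchored}.

Suppose next that both traces are $(I_1,I_2)$. We may assume that no base is anchored and that $\B,\B'$ differ by more than one exchange. So $B_1\cap D=\{1,2\}$ and $B_1'\cap D=\{3,4\}$. If $(I_1,I_2)$ admits a second matching, that matching gives a sequence one exchange away from both. If not, Lemma \ref{lem-split} gives a sequence with trace $(I_1-y,I_2+y)$, and the first case applies twice.
\end{proof}

It remains to pull back an exchange of two old edges $g$ and $h$. If neither base has two new edges, the same exchange can be made in a pull-back. Otherwise $|D|=4$, all edges of $E$ are links, and we may assume that the second base has no new edge.

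By Lemma \ref{lem-move}, we may speak of equivalent traces. An {\bf obstruction} is a quadruple $(J,R,g,h)$ such that $R+g$ and $R+h$ are bases of $\hM$, and
$$(J+g,\ R+h)\qquad\mbox{and}\qquad(J+h,\ R+g)$$
are inequivalent traces of sequences in $M$. The next proposition completes the proof of Theorem \ref{the-pull}.

\begin{proposition}\label{pro-obstruction}
There is no obstruction.
\end{proposition}

\subsection{The Structure of an Obstruction}

Let $(J,R,g,h)$ be an obstruction. Put $P=J+g+h$, and let $C$ be the circuit in $R+g+h$. It contains $g$ and $h$. The vertices $v(e)$, $e\in D$, are the {\bf terminals}. Each statement below has a twin in which $g$ and $h$ change roles.

There is no $e\in D$ for which both $(J+g)\cup(D-e)$ and $(J+h)\cup(D-e)$ are bases, since we could then give $e$ to the second base and exchange $g$ with $h$. Choose $e$ so that the first set is a base. Then $h\in\cl(J\cup(D-e))$. As $(J+h)\cup D$ spans $M$, it follows that $J\cup D$ is a base. For an old edge $z\notin J$, put
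$$D(z)=D\cap C(z,J\cup D).$$
Thus $(J+z)\cup(D-e)$ is a base exactly when $e\in D(z)$. Since a circuit has no vertex of degree one, $|D(z)|\ne1$. The sets $D(g)$ and $D(h)$ are non-empty and disjoint, so (\ref{eq-star}) gives the following.

\begin{step}{A}
We can write $D(g)=\{a_0,a_1\}$ and $D(h)=\{b_0,b_1\}$. Then $\cl(J+g)=\cl(J+a_0*a_1)$ and $\cl(J+h)=\cl(J+b_0*b_1)$. The set $P$ is independent, and $\pi(P)=a_0a_1|b_0b_1$.
\end{step}

Both $P$ and $R$ have $n-2$ edges. Let $T$ be the tree of $P$, and let $S$ be the tree of $R$.

\begin{step}{B}
Every new edge lies in $\cl(R)$. In particular, $S$ contains all the terminals or none.
\end{step}

\begin{proof}
Otherwise $\pi(R)$ separates some $a_i$ from some $b_j$. Then $(P+a_{1-i}+b_{1-j},\ R+a_i+b_j)$ is a sequence in $M$. By Lemma \ref{lem-move}, its trace is equivalent to both traces of the obstruction.
\end{proof}

\begin{step}{C}
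We have $C\subseteq\cl(J+g)\cup\cl(J+h)$. If $f\in C-g$ and $f\notin\cl(J+h)$, then $(J,\,R+g-f,\,f,\,h)$ is an obstruction.
\end{step}

\begin{proof}
For $f\in C\setminus\cl(J)$, the pair $(J+f,\ R+g+h-f)$ is a trace. It is equivalent to the first trace of the obstruction if $D(f)$ meets $D(g)$, and to the second if $D(f)$ meets $D(h)$. So $D(f)$ equals $D(g)$ or $D(h)$, and both assertions follow.
\end{proof}

\begin{step}{D}
All terminals lie in $T$, and $C$ is a cycle on vertices of $T$. The path $T_a$ of $T$ from $v(a_0)$ to $v(a_1)$ contains $g$ but not $h$. The path $T_b$ from $v(b_0)$ to $v(b_1)$ contains $h$ but not $g$. Any edge $g'\in T_a\setminus\cl(R)$ can take over the role of $g$, giving an obstruction with the same $P$, $R$ and $h$.
\end{step}

\begin{proof}
By (A), some circuit in $J+g+a_0*a_1$ contains $g$ and $a_0*a_1$, and some circuit in $J+h+b_0*b_1$ contains $h$ and $b_0*b_1$. Together with $C$ they form a connected subgraph of $\cl(P)$ through all the terminals. Some terminal lies in $T$, because $a_0*b_0\notin\cl(P)$. Hence the whole subgraph lies on $V(T)$, and the three circuits are balanced cycles.

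For the last assertion, note that $(P-g'+a_0+a_1+b_0,\ R+g'+b_1)$ is a sequence in $M$. It is at most one exchange away from the corresponding sequence for $g$.
\end{proof}

\subsection{Enlarging the Tree $S$}

\begin{step}{E}
If there is an obstruction, then there is one whose terminals lie in $S$.
\end{step}

\begin{proof}
Choose an obstruction with $S$ as large as possible, and suppose that $S$ contains no terminal. Let $A$ be the component of $T-g-h$ that does not meet $h$, and let $A'$ be the one that does not meet $g$. One end of $T_a$ lies in $A$. By (D), we may assume that $g$ is the first edge outside $\cl(R)$ on $T_a$, starting from that end. Then the end $s$ of $g$ in $A$ is joined to a terminal by a path in $\cl(R)$, so $s\notin S$. Likewise we may assume that the end $s'$ of $h$ in $A'$ is not in $S$. Since $g,h\notin\cl(R)$, their other ends lie in $S$.

It follows that $C-g-h$ contains a path from $s$ to $s'$, lying in a component of $R$ with exactly one cycle. Let $f$ be the first edge of this path that leaves $A$, and let $f'$ be the last that enters $A'$. Then $f\notin\cl(J+h)$ and $f'\notin\cl(J+g)$. By (C) we have $f\neq f'$, so $f$ precedes $f'$.

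Either $s$ lies in a tree of $R-f$, or $s'$ lies in a tree of $R-f'$. This is clear if $f$ or $f'$ is on the cycle. If both are bridges, the two components in question are disjoint and cannot both contain the cycle. By symmetry, assume the first alternative. Then $g$ joins that tree to $S$, so $R+g-f$ has a larger tree than $R$. By (C), this contradicts our choice.
\end{proof}

\subsection{The Proof of Proposition \ref{pro-obstruction}}

A {\it candidate} consists of an obstruction whose terminals lie in $S$, an edge $f$ of $S$ with $f\notin\cl(P)$, and a component $Y$ of $S-f$, such that $Y$ contains some but not all of the terminals and $h$ has an end in $S-Y$.

Suppose that an obstruction exists, and take one as in (E). Since $a_0*b_0\in\cl(R)\setminus\cl(P)$, the path of $S$ from $v(a_0)$ to $v(b_0)$ has an edge outside $\cl(P)$. Also $h$ has an end in $S$. So a candidate exists. Choose one with $Y$ as small as possible.

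By (C) we have $f\notin C$, so we may put
$$H=\cl(R-f+h)=\cl(R-f+g).$$
The condition on $h$ says that $Y$ lies in the tree of $R-f+h$. The vertex set of this tree depends only on $H$, and we call it the {\it tree of $H$}. So the condition is symmetric in $g$ and $h$, and it survives the replacements allowed by (D). Since $H\cap\cl(R)=\cl(R-f)$, a new edge lies outside $H$ exactly when it joins $Y$ to $S-Y$.

\begin{step}{F}
We may assume that every edge common to $T_a$ and $T_b$ separates $g$ from $h$ in $T$.
\end{step}

\begin{proof}
Suppose that $T_a$ and $T_b$ share a non-trivial path, and that $g$ and $h$ lie beyond the same end of it. Beyond the other end, $T_a$ and $T_b$ together form a path from some $v(a_i)$ to some $v(b_j)$. Its label differs from that of $a_i*b_j$, by (A). The terminals lie in $S$ and $a_i*b_j\in\cl(R)$, so this path has an edge outside $\cl(R)$. By (D), that edge can replace $g$ or $h$.
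\end{proof}

Let $t$ be the end of $f$ in $Y$. The path in $Y$ from any terminal of $Y$ to $t$ lies in $\cl(P)$, since an edge of it outside $\cl(P)$ would give a smaller candidate. As $a_i*b_j\notin\cl(P)$, the tree $Y$ cannot contain both $v(a_i)$ and $v(b_j)$. By symmetry, we assume that $v(a_1)\in Y$ and $v(b_0),v(b_1)\notin Y$.

\begin{step}{G}
We have $a_1\notin D(f)$, $a_0\in D(f)$ and $v(a_0)\notin Y$.
\end{step}

\begin{proof}
The set $J+g+f+a_0$ is independent and $J+g+a_0+b_0+b_1$ is a base. So $J+g+f+a_0+b_j$ is a base for some $j$. Suppose that $a_1\in D(f)$. Then $J+h+f+a_0+b_j$ is also a base, because $J+h+a_0+b_j$ has the same closure as $J\cup(D-a_1)$. The complements of these two bases in $E$ are bases, because $a_1*b_{1-j}\notin H$. We obtain two sequences in $M$ that differ by exchanging $g$ and $h$. Their traces arise from those of the obstruction by moving $f$, contrary to Lemma \ref{lem-move}.

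Thus $a_1\notin D(f)$. Since $f\notin\cl(J+h)$, we must have $a_0\in D(f)$. If $v(a_0)$ were in $Y$, the same argument would give $a_0\notin D(f)$.
\end{proof}

Let $Z=C(f,J\cup D)$. Call an edge of $Z\setminus D$ {\it crossing} if it is not in $H$. Then $f$ is crossing. It is not the only crossing edge. Otherwise $f$ would be spanned by $H\cup\{a_0,b_0,b_1\}$, and (\ref{eq-star}) would give $f\in H$.

\begin{step}{H}
Let $x\ne f$ be a crossing edge. Then the quadruple $(J+f-x,\,R-f+x,\,g,\,h)$, the edge $x$ and the tree $Y$ form another smallest candidate, with the same $H$ and $Z$. If $x$ is an edge of $T$, then $T_a$ and $T_b$ lie in one component of $T-x$.
\end{step}

\begin{proof}
We use stars for the new quadruple. The sets $R^*+g$ and $R^*+h$ are bases of $\hM$, since $x\notin H$. The set $J^*\cup D$ is a base of $M$. As $a_1\notin Z$, the sets $J^*\cup(D-a_1)$ and $J\cup(D-a_1)$ span the same hyperplane, which contains $h$ but not $g$. So $a_1\in D^*(g)$ and $a_1\notin D^*(h)$. The set $D^*(h)$ is non-empty because $P+f$ is independent, so it contains some $b_j$. Thus $D^*(g)$ meets $D(g)$, and $D^*(h)$ meets $D(h)$. Exchanging $f$ and $x$ therefore shows that each new trace is equivalent to the corresponding old one. So the new quadruple is an obstruction.

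By (B), both $\cl(R)$ and $\cl(R^*)$ equal $\cl(R-f+a_1*b_0)$. Hence $x$ joins $Y$ to $S-Y$. Also $x\notin\cl(P^*)$, and the first assertion follows.

The circuit $C$ has not changed, so $C\subseteq\cl(P)\cap\cl(P^*)=\cl(P-x)$. Hence $g$ and $h$ lie in one component of $T-x$. By (F), $x$ is not on both $T_a$ and $T_b$. So one of $a_0*a_1$, $b_0*b_1$ lies in $\cl(P^*)$, and by (A) so does the other. Both then lie in $\cl(P-x)$, which means that $x$ is on neither path.
\end{proof}

Call a vertex $w$ of $T$ {\it tied} if some walk in $H$ from $v(a_1)$ to $w$ has the same label as the path of $T$ from $v(a_1)$ to $w$. Since $v(a_1)$ lies in the tree of $H$, so does every tied vertex. For the same reason, if one end of an edge of $T$ is tied, then the other end is tied exactly when the edge is in $H$. The vertex $v(a_0)$ is not tied, because $a_0*a_1\notin H$. On the other hand, the path in $Y$ from $v(a_1)$ to $t$ lies in both $H$ and $\cl(P)$. So in our candidate, and in each candidate supplied by (H),
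\begin{equation}\label{eq-tied}
\mbox{the end in $Y$ of the distinguished edge is tied.}
\end{equation}
We shall produce a candidate that violates (\ref{eq-tied}).

Delete the crossing edges from $Z$, and let $Z_0$ be the component containing $v$. Each component of $Z_0-v$ is a subtree of $T$ that lies in $H$ and contains one of $v(a_0),v(b_0),v(b_1)$.

\begin{step}{I}
Some crossing edge has an end $w$ in $Z_0$ that is not tied.
\end{step}

\begin{proof}
Let $K$ be the component of $Z_0-v$ containing $v(a_0)$. No vertex of $K$ is tied, so we are done if a crossing edge meets $K$. Otherwise $K$ contains some $v(b_j)$, since $Z$ has no vertex of degree one. The path in $K$ from $v(a_0)$ to $v(b_j)$ and the edge $a_0*b_j$ both lie in $H$, and they have different labels. So $v(a_0)$ is outside the tree of $H$, and hence so are $v(b_0)$ and $v(b_1)$. Then no vertex of $Z_0$ is tied. As $Z$ is connected, some crossing edge meets $Z_0$.
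\end{proof}

By (H), we may assume that the edge in (I) is $f$. Indeed, the change of candidate leaves $Z_0$ and all paths of $T$ between terminals intact. So it preserves (F), and $w$ is still not tied. By (\ref{eq-tied}) we have $w\ne t$. Thus $f$ joins $w$ to $t$, both of which lie in $T$, and $Z-f\subseteq T\cup D$.

For a crossing edge $x\ne f$, let $T_x$ be the component of $T-x$ without terminals. Choose $x$ with $T_x$ minimal. Let $u$ be the end of $x$ in $T_x$, and let $u'$ be its other end. We have $w\notin T_x$, since $Z_0-v$ joins $w$ to a terminal. As $Z$ has no vertex of degree one, it follows that $t\in T_x$ and that $Z$ contains the path of $T_x$ from $t$ to $u$. By the choice of $x$, this path lies in $H$. Hence $u$ is tied, and $u'$ is not.

Now pass to the candidate given by (H) for $x$. The tree $T$ becomes $T+f-x$. The path from $v(a_1)$ to $u'$ is unchanged, so $u'$ is still not tied. The path from $v(a_1)$ to $u$ now runs through $f$, and its label has changed because $f\notin\cl(P)$. So $u$ is no longer tied. Thus neither end of $x$ is tied, contrary to (\ref{eq-tied}). This proves Proposition \ref{pro-obstruction}.\qed

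\section{Switching Two Pairs}\label{sec-switch}

\begin{theorem}\label{the-switch}
Let $m,m'$ be matchings of four edges $1,2,3,4\in D$, and let $\nu$ be a set of $|D|-k-2$ disjoint pairs of other edges of $D$. If $\hB$ is a $(\nu\cup m)$-sequence and $\hB'$ is a $(\nu\cup m')$-sequence, then $\hB\approx\hB'$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor-same}, each of the three matchings of $1,2,3,4$ determines at most one $\approx$-class. Suppose that the theorem fails. Then one of $m,m'$ shares its class with no other matching. We may assume that this one is $m=12|34$, and that $m'=13|24$.

A {\it state} is a partition $\X=(X_1,\dots,X_k)$ of $(E\setminus D)\cup\{e*f : ef\in\nu\}$ into independent sets. It is two edges short of a sequence of bases of $\hM$. It is {\it split} if two parts each lack one edge, and {\it fused} if one part lacks two. Call it {\it rigid} if it admits $m$. By Theorem \ref{the-pull}, a rigid state admits no other matching. So Lemmas \ref{lem-split} and \ref{lem-fused} give the following.

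\begin{itemize}
\item[(a)] The two short parts of a rigid split state have partitions $13|24$ and $14|23$.
\item[(b)] The short part of a rigid fused state forms a base with any three of $1,2,3,4$. One of its trees contains $v(1),v(2)$, and the other contains $v(3),v(4)$.
\end{itemize}

We shall use two moves.

\begin{itemize}
\item[(c)] Let $\X$ be rigid and split, with short parts $X_1,X_2$. Let $y\in X_1\setminus\cl(X_2)$ be such that $(X_1-y)\cup\{1,2,3,4\}$ spans $M$. Moving $y$ to $X_2$ gives a rigid fused state.
\item[(d)] Let $\X$ be rigid and fused, with short part $X_1$. Let $z\in X_j\setminus\cl(X_1)$ be such that $\pi(X_j-z)$ has more than one block. Moving $z$ to $X_1$ gives a rigid split state.
\end{itemize}

\noindent In both cases it suffices, by Theorem \ref{the-pull}, that the new state admits some matching. For (c) this is Lemma \ref{lem-fused}. For (d), the partition $\pi(X_j-z)$ separates at least three pairs. By (b), $\pi(X_1+z)$ has no block of size three or more, so it fails to separate at most two pairs. Hence some pair is separated by the first partition, and its complement by the second.

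In $\hB'$, the edge $2*4$ can be replaced by some $q\in\{1*2,\,1*4\}$. By (a) and (b), the edges $1*3$ and $q$ also complete the state of $\hB$ to a sequence of bases. By induction on $n$, these two sequences are joined by symmetric exchanges in $\hM$. Deleting $1*3$ and $q$ from each term gives a chain of states. The first is rigid. The last admits $m'$, so it is not rigid. We obtain a contradiction by showing that if $\X$ is rigid, then so is the next state $\X'$.

If one of $\X,\X'$ is split and the other is fused, this is (c) or (d). If both are fused, then both sequences of bases are non-incidental. Since $\X'$ admits some matching by Lemma \ref{lem-fused}, Theorem \ref{the-pull} shows that it admits $m$.

So let both be split, and let $X_1,X_2$ be the short parts of $\X$. Suppose first that $g\in X_1$ is exchanged with $h\in X_2$ and that both partitions change. Then $g\notin\cl(X_2)$. Also $(X_1-g)\cup\{1,2,3,4\}$ spans $M$, since otherwise $\pi(X_1)=\pi(X_1-g)=\pi(X_1')$. So we can move $g$ by (c), and then $h$ by (d).

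In every other case one partition is retained, say $\pi(X_2')=\pi(X_2)=14|23$. Then $\X'$ admits $m$ unless its other short part has partition $12|34$. Suppose that it has. By Lemma \ref{lem-split}, there is an edge $y\in X_1$ as in (c).

\medskip
\noindent{\bf Case 1}: The other short part is $X_j-z$, where $z$ has moved to $X_1$.

\noindent Starting from $\X$, move $y$ by (c) and then $z$ by (d). The result is a rigid split state with short part $X_j-z$, contrary to (a).

\medskip
\noindent{\bf Case 2}: The other short part is $X_1-g+h$.

\noindent The edges $1*3$ and $2*4$ are spanned by $X_1$ but not by $X_1-g+h$, and the reverse holds for $1*2$ and $3*4$. So $X_1-g$ forms a base with any three of $1,2,3,4$, and it admits neither $12|34$ nor $13|24$. By Lemma \ref{lem-fused}, it contains disjoint paths from $v(1)$ to $v(4)$ and from $v(2)$ to $v(3)$. But (b), applied to $X_1-y$, shows that both paths use $y$. This is a contradiction.
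\end{proof}

\section{The Matching of a $v$-Reduced Sequence}\label{sec-reduced}

A sequence in $M$ is {\bf $v$-reduced} if each of its bases has at most two edges in $D$.

\begin{lemma}\label{lem-reduce}
Every sequence in $M$ is equivalent to a $v$-reduced sequence.
\end{lemma}

\begin{proof}
Suppose that $|B_1\cap D|\ge3$. As $|D|\le2k$, some base is anchored, say $B_2\cap D=\{c\}$. It suffices to exchange an edge of $B_1\cap D$ with an old edge of $B_2$. If some $e\in B_1\cap D$ is not in $C(c,B_1)$, any symmetric exchange of $e$ will do.

Otherwise $|B_1\cap D|=3$, since a circuit has at most four edges at $v$. By Lemma \ref{lem-fused} ii), we can write $B_1\cap D=\{e,e',e''\}$ so that $(B_1\setminus D)+e*c+e'*e''$ is a base of $\hM$. Exchange $e*c$ symmetrically with an edge $g$ of the base $B_2-c$ of $\hM$. By (\ref{eq-star}), $B_1-e+g$ and $B_2-g+e$ are bases of $M$.
\end{proof}

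Add $2k-|D|$ dummy elements to $D$. A $v$-reduced sequence has exactly this many anchored bases. Assigning a different dummy to each of them makes the sets $B_i\cap D$ into a perfect matching on $2k$ points.

Fix an equivalence class of sequences in $M$, and let $\Lambda$ be the set of perfect matchings obtained in this way from its $v$-reduced members. Two pairs of $\mu\in\Lambda$ are {\bf switchable} if pairing their four points in one of the other two ways gives a member of $\Lambda$.

\begin{lemma}\label{lem-switchable}
A pair containing a dummy is switchable with every other pair. Any pair is switchable with all but at most one of the other pairs.
\end{lemma}

\begin{proof}
Let $c$ be the edge of $D$ in an anchored base. It can be exchanged with the edge of any other anchored base. If $B_i\cap D=\{e,f\}$, then $\pi(B_i\setminus D)$ separates $c$ from one of $e,f$, and $c$ can be exchanged with the other. This proves the first assertion.

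Suppose that $12$ is switchable with neither $34$ nor $56$, and that these pairs lie in $B_1,B_2,B_3$ respectively. By Lemma \ref{lem-split}, two bases holding non-switchable pairs remain bases when they trade those pairs. By Corollary \ref{cor-same}, such a trade stays within the class. So the three bases can hold in turn
$$(12,34,56),\qquad(56,34,12),\qquad(56,12,34),\qquad(12,56,34).$$
Every two of them hold $12$ and $34$ at some stage. By Lemma \ref{lem-split}, their partitions of $\{1,2,3,4\}$ are three distinct members of $\{13|24,\ 14|23\}$, which is impossible.
\end{proof}

\section{The Proof of Theorem \ref{the-main}}

Let $\Lambda$ and $\Lambda'$ belong to the classes of the two given sequences. Both are non-empty by Lemma \ref{lem-reduce}. Choose $\mu\in\Lambda$ and $\mu'\in\Lambda'$ with as many common pairs as possible. Subject to this, let $\mu\triangle\mu'$ have as few cycles as possible.

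If there were two cycles, Lemma \ref{lem-switchable} would let us switch a pair of $\mu$ in one with a pair of $\mu$ in the other, merging them. So there is at most one cycle.

Suppose that it has length at least six. Call a pair on it {\it good} if its two neighbours on the cycle are switchable. By Lemma \ref{lem-switchable}, every pair on the cycle has a good neighbour. Hence there are two consecutive good pairs, say $x_2x_3$ and $x_3x_4$ on the path $x_1x_2x_3x_4x_5$. Switching $x_1x_2$ with $x_3x_4$ creates $x_2x_3$ or $x_2x_4$ in one matching. Switching $x_2x_3$ with $x_4x_5$ creates $x_3x_4$ or $x_2x_4$ in the other. So one of these switches, or both together, gives an extra common pair. This contradicts our choice.

Thus $\mu$ and $\mu'$ agree outside a set of at most four points. If $\mu=\mu'$, then the two classes coincide by Corollary \ref{cor-same}. Otherwise none of the four points is a dummy. For if one were, each of $\Lambda,\Lambda'$ would contain two of the three ways of pairing them, and the two sets would share a matching. Theorem \ref{the-switch} now shows that the two classes coincide.\qed

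\end{document}
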